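\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cstar}{\mathrm{C}^*}
\newcommand{\cmax}{\cstar_{\mathrm{max}}}
\newcommand{\cred}{\cstar_{\mathrm{red}}}
\DeclareMathOperator{\Leb}{Leb}

\title[An elementary proof for exotic group C*-algebras]{An elementary proof of the Gerasimova--Monod theorem on exotic group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerasimova and Monod showed that piecewise-projective groups over the $S$-integers have many irreducible quasi-regular representations generating exotic C*-algebras. We prove their theorem from first principles. A single norm estimate, obtained by measuring subsets of an interval, gives all of its analytic assertions, including C*-simplicity.
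\end{abstract}
\maketitle

\section{Introduction}

\subsection{Group C*-algebras}
A unitary representation $\pi$ of a discrete group $\Gamma$ generates a quotient $\cstar(\pi)$ of the maximal C*-algebra of $\Gamma$. This quotient is \textbf{exotic} if the identity of $\Gamma$ induces epimorphisms
\[
\cmax(\Gamma) \longrightarrow \cstar(\pi) \longrightarrow \cred(\Gamma)
\]
and both have non-zero kernel. Only non-amenable groups can have such quotients, and well-known constructions such as that of Brown--Guentner~\cite{BG} start from free groups. Gerasimova and Monod~\cite{GM} found large families of examples in which $\pi$ is irreducible and $\Gamma$ has no non-abelian free subgroup. This note gives a short, self-contained proof of their result.

\subsection{The groups}
For a set $S$ of primes, put $G_S=\SL_2(\ZZ[1/S])$. Let $\Gamma_S$ be the group of homeomorphisms of $\RR$ that are piecewise projective, with finitely many pieces, each given by a matrix in $G_S$. These groups come from Monod's work~\cite{Mon13,Mon25}. For $T\se S$, let $\lambda_{\Gamma_S/\Gamma_T}$ be the \textbf{quasi-regular representation} of $\Gamma_S$ on $\ell^2(\Gamma_S/\Gamma_T)$.

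\begin{thm*}[Gerasimova--Monod]
Let $\varnothing\neq T\subsetneqq S$ be sets of primes. Then $\lambda_{\Gamma_S/\Gamma_T}$ is irreducible, $\cstar(\lambda_{\Gamma_S/\Gamma_T})$ is exotic, and $\cred(\Gamma_S)$ is simple.

Furthermore, distinct sets $T$ give non-isomorphic quotients of $\cmax(\Gamma_S)$.
\end{thm*}

As in~\cite{GM}, an isomorphism of quotients commutes with the quotient maps. The last assertion thus says that no two of the representations are weakly equivalent.

The proof in~\cite{GM}, the only one known to us, combines an extension lemma for projective maps with several earlier theorems. Irreducibility uses the simplicity of the second derived group of $\Gamma_T$~\cite{BLR}. The map onto $\cred(\Gamma_S)$ comes from a limit in the space of subgroups and Fell's continuity of induction. The algebras are told apart by the non-amenability and non-co-amenability theorems of~\cite{Mon13,Mon25}; the latter uses convex compact spaces of measurable maps and the fact that $\SL_2(\ZZ[1/p])$ is a lattice in $\SL_2(\RR)\times\SL_2(\QQ_p)$. Finally, C*-simplicity is quoted from Le Boudec--Matte Bon~\cite{LBMB}, whose proof rests on the boundary theory of~\cite{KK,Ken}.

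We need none of these results. Our main observation is that the translations by $j/p^n$, for $0\leq j<p^n$, are far apart $p$-adically, and yet all send $[0,1)$ into $[0,2)$. Adding up lengths then produces the configuration of sets required by Powers's classical norm estimate~\cite{Pow}, with bounded overlap in place of disjointness. The estimate is local on the line, and for that reason it implies every part of the Theorem except irreducibility. Irreducibility follows from the fact that a finite periodic subset of $\RR$ is empty. The sources of the ideas that we retain are discussed in Section~\ref{sec:comments}.

\section{Proof of the Theorem}
Fix $S$ and let $T\se S$; for now $T$ may be empty. We realise $\lambda_{\Gamma_S/\Gamma_T}$ on the right cosets $X=\Gamma_T\backslash\Gamma_S$ by $(g\xi)(\sigma)=\xi(\sigma g)$, for $\xi\in\ell^2(X)$. Write $\|z\|_T$ for the operator norm of $z\in\CC[\Gamma_S]$ in this representation.

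For $g\in\Gamma_S$ and $x\in\RR$, let $g|_x\in G_S$ be the matrix, unique up to sign, which gives $g$ immediately to the right of $x$. Elements of $\Gamma_S$ are increasing, so $(gh)|_x=\pm\, g|_{hx}\,h|_x$. Hence each coset $\sigma=\Gamma_T g$ determines a step function
\[
\RR\longrightarrow G_T\backslash G_S,\qquad x\longmapsto \sigma(x)=G_T\, g|_x,
\]
which has finitely many jumps and satisfies
\begin{equation}\label{eq:chain}
(\sigma h)(x)=\sigma(hx)\,h|_x \qquad (h\in\Gamma_S).
\end{equation}

We use the same letters for the matrices
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad r=\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\]
and for the maps $x\mapsto x+t$ and $x\mapsto x/(1-x)$. As $r$ and $u_1$ agree at $\theta=(\sqrt5-1)/2\in(1/2,1)$, we can define $f\in\Gamma_\varnothing$ by
\[
f=\mathrm{id}\ \text{ on }(-\infty,0],\qquad f=r\ \text{ on }[0,\theta],\qquad f=u_1\ \text{ on }[\theta,+\infty).
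\]
The map $u_1f\inv u_1\inv$ is the identity on $(-\infty,1]$ and is $u_{-1}$ on $[3,+\infty)$. Therefore $s=f u_1 f\inv u_1\inv$ is supported in $[0,3]$ and agrees with $r$ on $[0,1/2]$. For $t$ in
\[
Q_N=\{j/N : j=0,\dots,N-1\},
\]
put $s_t=u_t s u_t\inv$. This homeomorphism is supported in $[0,4]$, and it belongs to $\Gamma_{\{p\}}$ when $N$ is a power of the prime $p$.

\begin{lem*}
Let $N$ be a power of a prime $p\in S\smallsetminus T$. For each $t\in Q_N$, let $g_t\in\Gamma_S$ be any element agreeing with $s_t$ on $[0,4]$. Then
\[
\Big\|\frac1N\sum_{t\in Q_N}g_t\Big\|_T\leq\frac{6}{\sqrt N}.
\]
\end{lem*}

\begin{proof}
Give $\QQ^2$ the ultrametric norm $|v|=\max(|v_1|_p,|v_2|_p)$. It is preserved by $G_T$ because $p\notin T$. Writing a matrix as its pair of columns, we can thus define
\[
\Omega=\big\{G_T\,(v,w)\in G_T\backslash G_S \ :\ |w|\leq|v|\big\}.
\]
Every $\omega=G_T\,(v,w)$ in $G_T\backslash G_S$ has the following two properties.
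\begin{itemize}
\item[(a)] \emph{At most one $t\in Q_N$ satisfies $\omega u_t\in\Omega$.} Indeed, $(v,w)u_t=(v,w+tv)$. If $w+tv$ and $w+t'v$ both have norm at most $|v|$, then $|t-t'|_p\leq1$, which for $t,t'\in Q_N$ forces $t=t'$.
\item[(b)] \emph{At least one of $\omega$ and $\omega r$ lies in $\Omega$.} Indeed, $(v,w)r=(v-w,w)$, and $|w|>|v|$ implies $|v-w|=|w|$.
\end{itemize}
We transfer these properties to $X$ using Lebesgue measure. Set
\[
\varphi(\sigma)=\Leb\{x\in[0,1):\sigma(x)\in\Omega\},\qquad
D_t=\{\sigma\in X:\varphi(\sigma u_t)\geq 1/4\}.
\]
By~\eqref{eq:chain}, $\varphi(\sigma u_t)$ is the measure of $\{y\in[t,t+1):\sigma(y)u_t\in\Omega\}$. As $t$ ranges over $Q_N$, these subsets of $[0,2)$ are disjoint by~(a). Hence $\sum_t\varphi(\sigma u_t)\leq2$, and so
\begin{equation}\label{eq:overlap}
\text{each $\sigma\in X$ lies in $D_t$ for at most $8$ values of $t\in Q_N$.}
\end{equation}

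Next, let $h\in\Gamma_S$ agree with $r$ on $[0,1/2]$. By~\eqref{eq:chain} and~(b), every $x\in[0,1/2)$ satisfies $\sigma(rx)\in\Omega$ or $(\sigma h)(x)\in\Omega$. Since $r$ maps $[0,1/2)$ onto $[0,1)$ with derivative at least~$1$, the first alternative holds on a set of measure at most $\varphi(\sigma)$. Thus $\varphi(\sigma)+\varphi(\sigma h)\geq1/2$ for all $\sigma$. Apply this to the coset $\sigma u_t$ and to $h=u_t\inv g_tu_t$. We obtain $\varphi(\sigma u_t)+\varphi(\sigma g_tu_t)\geq1/2$, and so
\begin{equation}\label{eq:cover}
\sigma\in D_t\quad\text{or}\quad\sigma g_t\in D_t\qquad(\sigma\in X,\ t\in Q_N).
\end{equation}

Now let $\xi,\eta\in\ell^2(X)$ be unit vectors. Split the sum $\langle g_t\xi,\eta\rangle=\sum_\sigma\xi(\sigma g_t)\overline{\eta(\sigma)}$ according to whether $\sigma\in D_t$. By~\eqref{eq:cover} and Cauchy--Schwarz,
\[
|\langle g_t\xi,\eta\rangle|\leq\|\one_{D_t}\eta\|+\|\one_{D_t}\xi\|.
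\]
By~\eqref{eq:overlap} we have $\sum_t\|\one_{D_t}\xi\|^2\leq8$, hence $\sum_t\|\one_{D_t}\xi\|\leq\sqrt{8N}$, and likewise for $\eta$. It follows that $\|\sum_tg_t\|_T\leq2\sqrt{8N}\leq6\sqrt N$.
\end{proof}

\subsection{Irreducibility}\label{sec:irred}
We claim that the trivial coset $o$ is the only point of $X$ with a finite $\Gamma_T$-orbit. If $\sigma=\Gamma_Tg$ has a finite orbit, then $\sigma u_n=\sigma$ for some integer $n\geq1$, so that $\sigma(x)=\sigma(x+n)u_n$ for all $x$. The set of jumps of $\sigma$ is then finite and $n$-periodic, hence empty. Thus $\sigma(x)$ is a constant $G_TM$, say with $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

The point $\sigma f$ lies in the same orbit, so its step function is constant too. By~\eqref{eq:chain}, that function takes the values $G_TM$, $G_TMr$ and $G_TMu_1$. Therefore $G_T$ contains
\[
MrM\inv=\begin{pmatrix}1-bd&b^2\\-d^2&1+bd\end{pmatrix}
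\quad\text{and}\quad
Mu_1M\inv=\begin{pmatrix}1-ac&a^2\\-c^2&1+ac\end{pmatrix}.
\]
A rational number whose square is in $\ZZ[1/T]$ is itself in $\ZZ[1/T]$, so $M\in G_T$. This means that $g|_x\in G_T$ for all $x$, that is, $\sigma=o$.

By the claim, the $\Gamma_T$-fixed vectors of $\ell^2(X)$ are the multiples of $\delta_o$. An operator commuting with $\Gamma_S$ therefore has the cyclic vector $\delta_o$ as an eigenvector, and so it is scalar. Hence $\lambda_{\Gamma_S/\Gamma_T}$ is irreducible.

\subsection{Averaging}\label{sec:aver}
Assume $T\subsetneqq S$. By an \textbf{average} we mean a convex combination of conjugations $z\mapsto hzh\inv$ with $h\in\Gamma_S$. Averages are closed under composition, fix $1$, and do not increase the norm in any unitary representation. Let $\tau(z)$ denote the coefficient of the identity in $z\in\CC[\Gamma_S]$. We claim that
\begin{equation}\label{eq:aver}
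\inf\big\{\|Pz-\tau(z)1\|_T \ :\ P\text{ is an average}\big\}=0.
\end{equation}

Write $z=\tau(z)1+\sum_{g\in E}z(g)\,g$ with $E\se\Gamma_S\smallsetminus\{1\}$ finite, and let $N$ be a power of some $p\in S\smallsetminus T$. The points moved by any $g\in E$ form a non-empty open set, so we can choose distinct points $x_g\in\ZZ[1/p]$ with $gx_g\neq x_g$. The affine maps $\alpha_g(x)=x_g+p^{-2m}x$ belong to $\Gamma_S$. Take the integer $m$ so large that the intervals $I_g=\alpha_g[0,4]$ are pairwise disjoint and satisfy $gI_g\cap I_g=\varnothing$.

Let $P_g$ be the uniform average of the conjugations by $\alpha_gs_t\alpha_g\inv$, for $t\in Q_N$. Putting $k=\alpha_g\inv g\alpha_g$, we have
\[
\alpha_g\inv\,P_g(g)\,\alpha_g\,k\inv=\frac1N\sum_{t\in Q_N}s_t\,(ks_t\inv k\inv).
\]
The factor $ks_t\inv k\inv$ is supported in $k[0,4]$, which is disjoint from $[0,4]$. The Lemma therefore applies to the right-hand side and gives $\|P_g(g)\|_T\leq6/\sqrt N$.

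The averages $P_g$ commute with each other, since the conjugating elements for $P_g$ are supported in $I_g$. Their composition $P$ thus satisfies $\|P(g)\|_T\leq\|P_g(g)\|_T$ for every $g\in E$, whence
\[
\|Pz-\tau(z)1\|_T\leq\frac6{\sqrt N}\sum_{g\in E}|z(g)|.
\]
As $N$ can be arbitrarily large, \eqref{eq:aver} follows. We draw two consequences.

\medskip
First, $|\tau(z)|\leq\|z\|_T$ for all $z$, so $\tau$ defines a state on $\cstar(\lambda_{\Gamma_S/\Gamma_T})$. The GNS representation of $\tau$ is the regular representation of $\Gamma_S$. Hence
\begin{equation}\label{eq:red}
\|z\|_{\mathrm{red}}\leq\|z\|_T\qquad(z\in\CC[\Gamma_S],\ T\subsetneqq S).
\end{equation}

Secondly, $\cred(\Gamma_S)$ is simple. Indeed, by~\eqref{eq:red} and density, \eqref{eq:aver} holds in the reduced norm for every $z\in\cred(\Gamma_S)$. The canonical trace $\tau$ is faithful on this algebra, so any non-zero ideal contains some $z$ with $\tau(z)=1$. The ideal then contains an element $Pz$ with $\|Pz-1\|_{\mathrm{red}}<1$, and such an element is invertible.

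\subsection{Inequivalence}\label{sec:ineq}
For $p\in S$, take $N=p^6\geq64$ and put $z_p=\frac1N\sum_{t\in Q_N}s_t$. For every $T\se S$,
\begin{equation}\label{eq:test}
\|z_p\|_T=1\ \text{ if }p\in T,\qquad\qquad\|z_p\|_T\leq3/4\ \text{ if }p\notin T.
\end{equation}
In the first case every $s_t$ lies in $\Gamma_T$ and so fixes $\delta_o$. The second case is the Lemma. Thus $T$ can be read off from the seminorm $\|\cdot\|_T$. Isomorphisms of C*-algebras are isometric, so distinct sets $T$ give non-isomorphic quotients of $\cmax(\Gamma_S)$.

\subsection{End of proof}
Only exoticness remains. Let $\varnothing\neq T\subsetneqq S$. By~\eqref{eq:red}, we have canonical epimorphisms
\[
\cmax(\Gamma_S)\longrightarrow\cstar(\lambda_{\Gamma_S/\Gamma_T})\longrightarrow\cred(\Gamma_S).
\]
Choose $p\in S\smallsetminus T$ and $q\in T$. The trivial representation shows that $\|z_p\|_{\max}=1$. From~\eqref{eq:test}, and from~\eqref{eq:red} applied to the empty set, we get
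\[
\|z_p\|_T\leq\tfrac34<\|z_p\|_{\max}
\qquad\text{and}\qquad
\|z_q\|_{\mathrm{red}}\leq\|z_q\|_\varnothing\leq\tfrac34<\|z_q\|_T.
\]
Neither epimorphism is isometric, so neither is injective.\qed

\section{Comments}\label{sec:comments}
Several ideas above are borrowed. Reading the local matrices $g|_x$ $p$-adically in order to separate the groups $\Gamma_T$ is due to Monod~\cite{Mon25}. Playing the measure on the line against a non-discrete group of matrices goes back to the use of the Carri\`ere--Ghys theorem~\cite{CG} in~\cite{Mon13}; Lodha~\cite{Lod} gave a quantitative argument of that kind to bound Tarski numbers. The last paragraph of the proof of the Lemma and the passage from averaging to simplicity are Powers's~\cite{Pow}. Overlapping sets also occur in Ozawa's variant of Powers's condition~\cite{Oza}.

The commutator with an element that displaces a support, used in Section~\ref{sec:aver}, is a classical device going back at least to Higman~\cite{Hig}. That non-amenability on small open sets forces C*-simplicity was discovered in~\cite{LBMB}. The final step of Section~\ref{sec:irred} is the Godement--Mackey argument~\cite{God,Mac}, and the squares of matrix entries are obtained by conjugating elementary matrices as in~\cite{GM}. The map $f$ is a variant of a generator in Thurston's projective model of Thompson's group $F$.

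\medskip
The proof gives slightly more than the Theorem. For $T\subsetneqq S$, the algebra $A=\cstar(\lambda_{\Gamma_S/\Gamma_T})$ has a unique tracial state and a unique maximal ideal; see~\cite{BK} for related results on other quasi-regular algebras. Indeed, \eqref{eq:aver} extends to all $z\in A$ by density. A tracial state is invariant under averages and hence equals $\tau$. An ideal not contained in the kernel of $A\to\cred(\Gamma_S)$ has an element with $\tau(z)=1$, and hence is all of $A$ as in Section~\ref{sec:aver}.

\medskip
Finally, the hypothesis $T\neq\varnothing$ served only to choose $q$ in the last step. For $T=\varnothing$, the map onto $\cred(\Gamma_S)$ has non-zero kernel exactly when $\Gamma_\varnothing$ is non-amenable. This group contains $F$, whose non-amenability was recently announced by OpenAI~\cite{OAI}; see also the exposition~\cite{KL}. Granting that result, which plays no role above, the Theorem holds for $T=\varnothing\neq S$ as well.

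\end{document}
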